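\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf a}
\newcommand{\bh}{\mathbf h}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pf}{\mathfrak{Pf}}
\newcommand{\KL}{K\!L}
\newcommand{\LK}{L\!K}
\newcommand{\Sb}[1]{S_{\,\boxed{\scriptstyle #1}}}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\QED}{\hfill QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Hankel Pfaffians, Link Patterns and Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Lascoux's expansion, in
Kazhdan-Lusztig bases, of the Pfaffian with entries $(a_i-a_j)h_{i+j}$.
It rests on the three-term Pl\"ucker relation, one identity in the group
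algebra of $\mathfrak S_3$, and a count of links. The specialization to the
$q$-discriminant reduces to a Vandermonde determinant.
\end{abstract}

Given indeterminates $a_1,\dots,a_{2n}$ and $h_i$, $i\in\Z$, and an integer
$k$, the \emph{Hankel Pfaffian} is
$$ \Pf(\ba,\bh,n,k)=\Pf\Bigl[(a_i-a_j)\,h_{i+j-3+k}\Bigr]_{i,j=1\dots 2n}\,. $$
Ishikawa, Tagawa and Zeng \cite{ITZ} evaluated special cases of it.
Lascoux \cite{La} obtained the general expansion
$$ \Pf(\ba,\bh,n,1-n)=\sum_{\la\le\rho}(-1)^{|\la|}\,\LK^a_\la\,\KL^S_\la $$
in two Kazhdan-Lusztig bases, whose definitions are given in section 1.
This is Theorem \ref{th:main} below.

Lascoux starts from an expansion in Young's orthogonal basis \cite{LaPfaff},
identifies Young's quadratic form with a form on the coinvariant ring, and
shows that Kazhdan-Lusztig bases are dual for this form. The last step uses
the action of the transpositions on Kazhdan-Lusztig elements. It thus depends
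on the theorem of Kirillov and Lascoux \cite{KiLa}, which recognizes these
elements in certain explicit products, and which is proved in the Hecke algebra
by an integrality argument and an estimate of orders of vanishing.

We work directly with the explicit products, which serve as the definition in
\cite{La}, and need none of these results. The Pfaffian is a linear combination
of link patterns, and its values at Yamanouchi words are skew Schur functions
up to sign. It is therefore enough to recover the coefficients of such a
combination from these values. This is done in section 2. The expansion follows
in section 3, and the $q$-discriminant is treated in section 4.

Several ingredients are borrowed. The specialization of the $a_i$ to $0$ and $1$
is used in \cite{LaPfaff}. The statement of Proposition \ref{prop:dual} is in
\cite[\S 3.9]{La}, and de Gier and Pyatov \cite[Th.~1]{GP} have a counterpart of it
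for solutions of the $q$KZ equation. Removing a rectangle from a diagram, and
treating it by the Yang-Baxter equation, is how integrality is proved in
\cite{KiLa}; such rectangles go back to Zelevinsky \cite{Ze}. That symmetrizers
annihilate links is a basic rule of the graphical calculus of Frenkel and Khovanov
\cite{FK}. Our contribution is the shortcut: once the rectangle is chosen,
counting links gives the whole duality, and the duality alone gives the expansion.

\section{Combinatorial objects}

\subsection{Words and link patterns}

Let $\rho=[n-1,\dots,1,0]$. We write $\le$ for the inclusion of diagrams,
$\la^\sim$ for the conjugate of $\la$, and $(r,c)$ for the box in row $r$ and
column $c$, rows being numbered from the top. The \emph{index} of this box is
$n+c-r$. A \emph{corner} is a removable box.

For $\la\le\rho$, let $w_\la$ be the word of length $2n$ having
\begin{equation}\label{positions}
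 1 \text{ in positions } n+1-r+\la_r\,,\qquad
 0 \text{ in positions } n+c-\la^\sim_c \qquad (1\le r,c\le n)\,.
\end{equation}
Thus $w_0=1^n0^n$, and adding a box of index $i$ changes the letters $10$ in
positions $i,i+1$ into $01$. The $w_\la$ are the \emph{Yamanouchi words}.
They become the Dyck paths when $1$ is read as a step up and $0$ as a step down.
The corners $(r,c)$ of $\la$ correspond to the valleys $01$ of the path, the
height of the valley being $n-r-c$.

Matching each $1$ with a later $0$, in the manner of parentheses, gives the
\emph{links} of $\la$. Each noncrossing perfect matching of $\{1,\dots,2n\}$, or
\emph{link pattern}, comes from exactly one $\la$. Put
$$ \varphi_\la=\prod_{\{i<j\}\text{ link of }\la}(a_i-a_j)\,, $$
and let $s_i$ act on the left of polynomials by exchanging $a_i$ and $a_{i+1}$.
The following rule is classical.

\begin{lemma}\label{lem:links}
If $\{i,i+1\}$ is a link of $\la$, then $s_i\varphi_\la=-\varphi_\la$.
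Otherwise, replacing the links $\{j,i\}$, $\{i+1,k\}$ of $\la$ by
$\{j,k\}$, $\{i,i+1\}$ gives the link pattern of some $\mu$, and
$(s_i-1)\varphi_\la=\pm\varphi_\mu$. The sign is $+$ when $j<i<i+1<k$.
\end{lemma}
\proof The first case is clear. In the second, no other link separates $j$ from
$i$, or $i$ from $i+1$, or $i+1$ from $k$. Hence none separates $j$ from $k$, and
the new matching is noncrossing. The formula is the Pl\"ucker relation
$$ (a_j-a_{i+1})(a_i-a_k)-(a_j-a_i)(a_{i+1}-a_k)=(a_j-a_k)(a_i-a_{i+1})\,. $$
\QED

In particular, the span of the $\varphi_\la$ is stable under all permutations.
It therefore contains the product $\prod(a_i-a_j)$ over any perfect matching,
crossing or not.

Lascoux defines $\LK^a_\la$ by starting from $\LK^a_\rho=\varphi_\rho$ and
applying $s_i-1$ each time a corner of index $i$ is removed. This is the case
$j<i<i+1<k$ of the lemma, so that $\LK^a_\la=\varphi_\la$.

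\subsection{Diagrams}

Erase all the corners of $\la$, then all the corners of what remains, and so on.
The \emph{depth} of a box is the number of the round in which it disappears;
it exceeds by $1$ the second label in \cite{La}. Equivalently,
\begin{equation}\label{depth}
 d_\la(r,c)=1+\max\,(r'+c')-(r+c)\,,
\end{equation}
the maximum being taken over the corners $(r',c')$ of $\la$ with $r'\ge r$,
$c'\ge c$. Define
$$ T_i(d)=s_i+\frac1d\,,\qquad
   D_\la=\prod_{(r,c)\in\la}T_{n+c-r}\bigl(d_\la(r,c)\bigr)\,, $$
the rows being read from top to bottom, each from left to right.
If neither of two boxes lies weakly North-West of the other, their indices differ
by at least $2$ and their factors commute. One may therefore read the boxes in any
order in which the diagram can be built up, for instance by columns.

\subsection{Basis $\KL^S_\la$}

For $\nu\le\rho$, the skew Schur function attached to $\nu$ in \cite{La} is
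\begin{equation}\label{skew}
 \Sb{\nu}=\det\Bigl[h_{n-1+\nu_r-\nu^\sim_c+c-r}\Bigr]_{r,c=1\dots n}\,.
\end{equation}
We keep all the $h_i$ indeterminate, so that any convention for $i\le0$ may be
imposed afterwards.

Let $s_i$ act on the right of words by exchanging the letters in positions
$i,i+1$. Let $\Delta(w)$ be the product of the $x_i-x_j$, $i<j$, over the pairs of
positions carrying the same letter of $w$. Exchanging $x_i$ and $x_{i+1}$ gives
\begin{equation}\label{specht}
 \Delta(w)\,s_i=-\Delta(w)\ \text{ if } ws_i=w\,,\qquad
 \Delta(w)\,s_i=\Delta(ws_i)\ \text{ otherwise}.
\end{equation}
Lascoux's $\KL^S_\la$ is defined by expanding
\begin{equation}\label{defKL}
 \Delta(w_0)\prod_{(r,c)\in\la}\Bigl(s_{n+c-r}-\frac1{d_\la(r,c)}\Bigr)
\end{equation}
in the Specht polynomials $\Delta(w_\nu)$, and replacing each $\Delta(w_\nu)$ by
$\Sb{\nu}$.

\begin{lemma}\label{lem:expand}
One has $w_0D_\la=\sum_{\nu\le\la}m_{\la\nu}\,w_\nu$, with rational coefficients
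such that $m_{\la\la}=1$, and
$$ \KL^S_\la=\sum_{\nu\le\la}(-1)^{|\la|-|\nu|}\,m_{\la\nu}\,\Sb{\nu}\,. $$
\end{lemma}
\proof Apply the factors one at a time. Suppose that the boxes already read form
$\kappa$, and that the next one, of index $i$, gives $\kappa^+$. For $\nu\le\kappa$,
the transposition $s_i$ fixes $w_\nu$, or else adds to $\nu$ or removes from $\nu$ a
box of index $i$. The result is contained in $\kappa^+$, and is equal to $\kappa^+$
exactly when $\nu=\kappa$. This proves the first assertion.

By (\ref{specht}), the substitution $w_\nu\to(-1)^{|\nu|}\Delta(w_\nu)$ turns $s_i$
into $-s_i$ in each of these steps, hence $s_i+1/d$ into $-(s_i-1/d)$. It thus
sends $w_0D_\la$ to $(-1)^{|\la|}$ times (\ref{defKL}). \QED

For example, for $n=3$, one has
$$ w_0D_{21}=w_0\,(s_3+\tfrac12)(s_4+1)(s_2+1)=w_{21}+w_2+w_{11}+w_1+2w_0\,, $$
and, in the notation of \cite{La},
$$ \KL^S_{21}=S_{234/012}-S_{224/011}-S_{233/002}+S_{223/001}-2S_{222}\,. $$

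\section{Duality}

Write $f(w)$ for the value of a polynomial $f$ when $a_1,\dots,a_{2n}$ are replaced
by the letters of $w$. Since $(s_if)(w)=f(ws_i)$, the linear form
$F_\la(f):=(D_\la f)(w_0)$ satisfies
\begin{equation}\label{form}
 F_\la(f)=\sum_{\nu\le\la}m_{\la\nu}\,f(w_\nu)\,.
\end{equation}
Notice that in $D_\la f$ the last row of the diagram acts first.

\begin{lemma}\label{lem:kill}
If $s_if=-f$, and if the letters of $w_\la$ in positions $i,i+1$ are $01$, $00$
or $11$, then $F_\la(f)=0$.
\end{lemma}
\proof In the case $01$, the diagram has a corner of index $i$. Its factor $s_i+1$
can be written last in $D_\la$, and it annihilates $f$.

For the other cases, let $A_j$ be the kernel of $s_j+1$. We use the following
instance of the Yang-Baxter equation:
$$ (s_{j+1}+1)\,T_j(d+1)\,T_{j+1}(d)=T_j(d)\,T_{j+1}(d+1)\,(s_j+1)\,. $$
Indeed, with $s=s_j$ and $t=s_{j+1}$, both sides expand to $sts+st+(ts+s+t+1)/d$.
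It shows that $T_j(d+1)T_{j+1}(d)$ sends $A_j$ into $A_{j+1}$.

In the case $00$, by (\ref{positions}), two columns $c,c+1\le n$ of $\la$ have the
same length $\ell\ge0$, and $i=n+c-\ell$. The rows $r>\ell$ have indices at most
$i-2$, so they preserve $A_i$. Column $c$ contains no corner, and (\ref{depth}) gives
$d_\la(r,c)=d_\la(r,c+1)+1$ for $r\le\ell$. Such a row therefore has the form
$$ X\;T_j(d+1)\,T_{j+1}(d)\;Y\,,\qquad j=n+c-r\,, $$
with indices at most $j-1$ in $X$, and at least $j+2$ in $Y$. As $Y$ commutes with
$s_j$ and $X$ with $s_{j+1}$, the row sends $A_j$ into $A_{j+1}$. Applying the rows
$\ell,\dots,1$ in turn, we find $D_\la f\in A_{n+c}$. Since $s_{n+c}$ fixes $w_0$,
this polynomial vanishes at $w_0$.

In the case $11$, two rows $r,r+1\le n$ have the same length. The same argument,
with the diagram read by columns and each $s_j$ replaced by $s_{2n-j}$, gives
$D_\la f\in A_{n-r}$, and $s_{n-r}$ fixes $w_0$. \QED

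\begin{proposition}\label{prop:dual}
For all $\la,\mu\le\rho$, one has $F_\la(\varphi_\mu)=\delta_{\la,\mu}$.
\end{proposition}
\proof If $\varphi_\mu(w_\nu)\ne0$, then $w_\nu$ has a $1$ at exactly one end of each
link of $\mu$. The word $w_\mu$ has its $1$'s at the left ends, and summing the
positions of the $1$'s gives $|\nu|\ge|\mu|$. By (\ref{form}), it follows that
$F_\la(\varphi_\la)=\varphi_\la(w_\la)=1$, and that the proposition holds for
$\la=0$. We now take $\la\ne0$, suppose $F_\la(\varphi_\mu)\ne0$, and show by
induction on $|\la|$ that $\mu=\la$.

\smallskip
\emph{Filling a valley.} Choose a highest valley of $w_\la$, and let
$0^\beta1^\alpha$ be the two maximal runs which meet there. Neither the other valleys
nor the ends of the path are higher, so these runs are preceded by $1^\beta$ and
followed by $0^\alpha$. With $N=\alpha+\beta$, define $\kappa$ by
$$ w_\la=u\;\overbrace{1^\beta\,\underbrace{0^\beta\,1^\alpha}_{J}\,0^\alpha}^{K}\;v\,,
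   \qquad w_\kappa=u\;1^N\,0^N\;v\,, $$
where $J\subset K$ are intervals of $N$ and $2N$ positions. The diagram $\kappa$ is
$\la$ with a rectangle removed, and its corners are the other corners of $\la$.
Each box of $\kappa$ lies weakly North-West of one of them, while the chosen corner
has the least value of $r+c$. By (\ref{depth}), the boxes of $\kappa$ have the same
depth in $\kappa$ as in $\la$. Hence
$$ F_\la(\varphi_\mu)=F_\kappa(R\,\varphi_\mu)\,, $$
where $R$, the product over the rectangle, involves only the $s_i$ with
$i,i+1\in J$.

\smallskip
\emph{Counting links.} By Lemma \ref{lem:kill}, $\mu$ has no link $\{i,i+1\}$ inside
$J$. Being noncrossing, it has no link at all inside $J$. Thus $N$ links of $\mu$
meet $J$, and $n-N$ avoid it. By Lemma \ref{lem:links}, $R\varphi_\mu$ is a linear
combination of link patterns which all retain these $n-N$ links. By induction,
$\kappa$ must be one of these patterns. So the links of $\mu$ avoiding $J$ are links of
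$\kappa$.

Now $\kappa$ has $N$ nested links inside $K$, and $n-N$ links outside $K$, the latter
being also links of $\la$. Suppose that one of the nested links avoids $J$ and belongs
to $\mu$. Since $J$ contains the two middle points of $K$, this link surrounds $J$.
It then surrounds the $N$ points to which $\mu$ joins $J$ as well. This makes $2N$
points, whereas a link inside $K$ surrounds at most $2N-2$.

The $n-N$ links of $\mu$ avoiding $J$ are therefore the links of $\la$ outside $K$.
The remaining links of $\mu$ join $J$ to $K\setminus J$. There is only one way of
doing so without crossings, and it is that of $\la$. \QED

For example, for $n=6$ and $\la=[4,3,1,1]$, one has $w_\la=110110010100$, with three
valleys of height $1$. The first one gives $J=\{3,4,5\}$, $K=\{2,\dots,7\}$,
$\kappa=[4,3]$ and $R=(s_4+\frac12)(s_3+1)$.

\section{Expansion of Hankel Pfaffians}

Changing $k$ only renames the indeterminates $h_i$, so that one may take $k=1-n$.

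\begin{theorem}[Lascoux]\label{th:main}
For every $n\ge1$,
$$ \Pf(\ba,\bh,n,1-n)=\sum_{\la\le\rho}(-1)^{|\la|}\,\LK^a_\la\,\KL^S_\la\,. $$
\end{theorem}
\proof Call $P$ the Pfaffian. It is a sum over perfect matchings, so by
Lemma \ref{lem:links} it can be written $P=\sum_\la C_\la\varphi_\la$, with
coefficients independent of $\ba$. Proposition \ref{prop:dual} gives $C_\la=F_\la(P)$.

To compute $P(w_\nu)$, move the rows and columns where $a_i=1$ in front of the
others. This takes $|\nu|$ simple transpositions and produces a matrix
$\left[\begin{smallmatrix}0&G\\-G^{tr}&0\end{smallmatrix}\right]$, where
$G=[h_{i+j-n-2}]$, with $i$ running over the positions of the $1$'s and $j$ over those
of the $0$'s. Its Pfaffian is $(-1)^{\binom n2}\det G$, that is, the determinant of $G$
with its rows reversed. By (\ref{positions}), this is the determinant (\ref{skew}).
Thus $P(w_\nu)=(-1)^{|\nu|}\Sb{\nu}$, and (\ref{form}) and Lemma \ref{lem:expand} give
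$$ C_\la=\sum_{\nu\le\la}(-1)^{|\nu|}\,m_{\la\nu}\,\Sb{\nu}=(-1)^{|\la|}\,\KL^S_\la\,. $$
Since $\varphi_\la=\LK^a_\la$, the theorem follows. \QED

For example, for $n=2$,
$$ P=(a_1-a_4)(a_2-a_3)\,(h_1^2-h_0h_2)-(a_1-a_2)(a_3-a_4)\,(h_0h_2-h_{-1}h_3)\,. $$

\section{Discriminants}

The evaluation at $\bq=[1,q,\dots,q^{2n-1}]$ given in \cite{La} can also be obtained
directly. The argument is a finite form of de Bruijn's formula, which Ishikawa and
Zeng \cite{IZ} have applied to Hankel Pfaffians.

Let $\bx=\{x_1,\dots,x_n\}$ and $\by=\{y_1,\dots,y_m\}$ be sets of indeterminates, and
$$ R(\bx,\by)=\prod_{r,s}(x_r-y_s)\,,\qquad
   \mathcal D(\bx,q)=\prod_{r<t}(x_r-qx_t)(x_t-qx_r)\,. $$
For large $j$, the complete function $h_j(\bx-\by)$ is the coefficient of $z^j$ in
$\prod_s(1-zy_s)/\prod_r(1-zx_r)$. As in \cite{La}, it is extended to all $j\in\Z$ by the
linear recurrence with characteristic roots $\bx$. Partial fractions then give
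\begin{equation}\label{moments}
 h_j(\bx-\by)=\sum_{r=1}^n b_r\,x_r^j\,,\qquad
 b_r=x_r^{n-1-m}\,\frac{\prod_s(x_r-y_s)}{\prod_{t\ne r}(x_r-x_t)}\,,\qquad j\in\Z\,.
\end{equation}

\begin{theorem}[Lascoux]\label{th:discri}
For every $k\in\Z$,
$$ \Pf(\bq,\bh(\bx-\by),n,k)=
  q^{\binom n2}(1-q)^n(x_1\cdots x_n)^{k+n-1-m}\,R(\bx,\by)\,\mathcal D(\bx,q)\,. $$
\end{theorem}
\proof Let $W=[z_j^{\,i-1}]$ be the Vandermonde matrix of
$(z_1,\dots,z_{2n})=(qx_1,x_1,\dots,qx_n,x_n)$. Let $B$ be block diagonal, with blocks
$b_rx_r^{k-1}\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.
By (\ref{moments}), the antisymmetric matrix is $WBW^{tr}$, so its Pfaffian is
$\det W\prod_r b_rx_r^{k-1}$. It remains to multiply
$$ \det W=q^{\binom n2}(1-q)^n\,x_1\cdots x_n\,\mathcal D(\bx,q)\prod_{r\ne t}(x_r-x_t) $$
by $\prod_r b_rx_r^{k-1}=(x_1\cdots x_n)^{k+n-2-m}R(\bx,\by)\big/\prod_{r\ne t}(x_r-x_t)$.
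\QED

Take $m=0$ and $k=1-n$. The sum of the $i-1$ over the links $\{i<j\}$ of $\la$ is
$\binom n2+|\la|$, so comparing the two theorems gives
$$ \mathcal D(\bx,q)=\sum_{\la\le\rho}(-q)^{|\la|}\,\KL^S_\la(\bx)
   \prod_{\{i<j\}\text{ link of }\la}\frac{1-q^{\,j-i}}{1-q}\,. $$
For example, for $n=2$, this reads
$\mathcal D(\bx,q)=(1+q+q^2)\,x_1x_2-q\,(x_1^2+x_1x_2+x_2^2)$.

\section{Remark about the coefficients}

Proposition \ref{prop:dual} says that $[m_{\la\nu}]$ is the inverse of the unitriangular
matrix $[\varphi_\mu(w_\nu)]_{\nu,\mu}$, whose entries are $0$ or $\pm1$. The $m_{\la\nu}$
are therefore integers, in spite of the denominators in $D_\la$. Integrality, which is a
step of the proof in \cite{KiLa}, is here a consequence, at the level of the symmetric
group. Inverses of such incidence matrices are described in terms of Dyck tilings by
Kenyon and Wilson \cite{KW} and by Shigechi and Zinn-Justin \cite{SZ}.

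\end{document}
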